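# The Limits of Decidability for Arnoux–Rauzy Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-order theory of an infinite word is the theory of $(\mathbb N;+)$ expanded by predicates for its letters. Hieronymi, Ma, Oei, Schaeffer, Schulz and Shallit showed that the common theory of all Sturmian words is decidable. We settle the corresponding problem for Arnoux–Rauzy words, the standard generalization of Sturmian words to larger alphabets.

Their common theory is undecidable on every alphabet with at least three letters. On three letters we locate the boundary exactly, using an invariant of the directive sequence that we call *inertia*. Every class of unbounded inertia has an undecidable theory, while the words of inertia below a fixed bound have a decidable one. A single word has a decidable theory if and only if its inertia is finite and the monadic theory of its description is decidable.

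The proofs treat the partial quotients as parametric bases, following Kaszycki, Mansutti and Starchak. When the inertia is finite, addition is recognized by a symbolic automaton in which these bases occur only in Presburger labels. When it is large, addition alone makes the digits behave as counters.

**Keywords:** Arnoux–Rauzy words; symbolic automata; numeration systems; decidability.

## 1 Introduction

Many statements in combinatorics on words are first-order sentences about positions and lengths, and a suitable numeration system lets automata decide them [22]. For an infinite word $w=w(0)w(1)\cdots$ over a finite alphabet $\Sigma$, let $\mathcal N_w$ be the expansion of $(\mathbb N;+)$ by the predicates "$w(n)=b$", for $b\in\Sigma$. The *theory* of a class of words is the set of sentences true in $\mathcal N_w$ for every $w$ in the class. Our starting point is the following result.

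**Theorem 1.1 ([15]).** *The theory of the class of all Sturmian words is decidable.*

Sturmian words are the binary case of a construction of Arnoux and Rauzy [2, 14]. For $x\in\Sigma$, let $\tau_x$ be the morphism with $\tau_x(x)=x$ and $\tau_x(b)=xb$ for $b\neq x$. A *directive sequence* is an infinite word in which every letter of $\Sigma$ occurs infinitely often. We write it as
$$\Delta=x_0^{a_0}x_1^{a_1}x_2^{a_2}\cdots,\qquad a_k\ge1,\quad x_k\ne x_{k+1},$$
and call $x_k^{a_k}$ the *run* $k$. Its length $a_k$ is also known as a partial quotient.

Put $\sigma_k=\tau_{x_0}^{a_0}\circ\dots\circ\tau_{x_{k-1}}^{a_{k-1}}$. The *characteristic word* of $\Delta$ is $\lim_k\sigma_k(x_k)$. An *Arnoux–Rauzy word* with directive sequence $\Delta$ is any infinite word with the same factors as this limit.

**Example 1.2.** The characteristic word of $(012)^\omega$ is the Tribonacci word $0102010\cdots$. The sentence
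$$\exists i\,\exists p\,\big(p>0\land\forall j<3p\ \ w(i+j)=w(i+j+p)\big)$$
says that $w$ contains a fourth power. It is false for the Tribonacci word, and true whenever $a_0\ge4$. ◁

### 1.1 Decidable theories of Arnoux–Rauzy words

If $\Delta$ is periodic, its characteristic word is the fixed point of a Pisot substitution [1]. Its theory is then decidable by means of adders for Pisot numeration systems [8, 9]. The Tribonacci case is developed in [21]. These adders depend on the substitution, so they treat one word at a time.

Without addition, a uniform result is available. Berthé, Karimov and Vahanwala [6] decide the common monadic second-order (MSO) theory of Arnoux–Rauzy words over $(\mathbb N;<)$. That logic cannot compare factors of unbounded length, as Example 1.2 does. To our knowledge, it has remained open whether Theorem 1.1 extends to three or more letters.

### 1.2 Some limitations of the Sturmian approach

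The proof of Theorem 1.1 writes partial quotients and digits in binary and uses the Ostrowski adder of [4]. Extending it raises two difficulties.

The first concerns carries. Cassaigne, Ferenczi and Zamboni [10] used long runs to build unbalanced Arnoux–Rauzy words, so bounded carries cannot be expected in general. On the other hand, ternary words with bounded runs are balanced [5]. Neither fact tells us where decidability ends.

The second concerns the binary encoding. A finite automaton reading it can test whether $a_k$ is a power of two, but not whether all the $a_k$ are equal. Increasing partial quotients are also beyond the method, as noted in [15].

Kaszycki, Mansutti and Starchak [18] recently studied Büchi arithmetic with the base as a parameter. In their automata the states do not depend on the base, which occurs only in Presburger formulas labelling the transitions. Consequently, the bases satisfying a sentence form an ultimately periodic set. They also show that, once multiplication by the base is allowed, the digits of a large base can simulate counters. We use both ideas, with a base $a_k$ that changes from one position to the next and with carries that are vectors.

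### 1.3 Our contributions

**Theorem 1.3.** *If $|\Sigma|\ge3$, the theory of all Arnoux–Rauzy words over $\Sigma$ is undecidable, and not even recursively enumerable. The same holds for the characteristic words.*

On three letters, a single invariant accounts for this.

**Definition 1.4 (Inertia).** A run $k\ge1$ is a *pivot* if $x_{k-1}\ne x_{k+1}$. Pivots are *consecutive* if no other pivot lies between them. The *inertia* of a ternary directive sequence, and of its Arnoux–Rauzy words, is the supremum of all $h$ for which there are $h$ consecutive pivots, each of length at least $h$.

**Theorem 1.5.** *Consider ternary Arnoux–Rauzy words.*

1. *The theory of the class of all words of inertia less than $h$ is decidable, uniformly in $h$.*
2. *Every class on which the inertia has no finite upper bound has an undecidable theory.*

An Arnoux–Rauzy word is specified by $\Delta$ together with a unique sequence of digits $0\le d_k\le a_k$ (Lemma 2.5). These digits play the role of the Sturmian intercept, and they vanish for the characteristic word. The *skeleton* of the word is $(\mathbb N;<)$ expanded by the predicates $\{k:\lambda(x_k,a_k,d_k)\}$, for all Presburger formulas $\lambda$.

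**Theorem 1.6 (Classification).** *A ternary Arnoux–Rauzy word has a decidable theory if and only if its inertia is finite and its skeleton has a decidable MSO theory.*

For instance, consider the characteristic words of
$$0^1\,1^2\,2^3\,0^4\,1^5\cdots\qquad\text{and}\qquad 0^1\,1\,2\;0^2\,1\,2\;0^3\,1\,2\cdots.$$
In both skeletons every predicate is effectively ultimately periodic, so both MSO theories are decidable. The first word has infinite inertia, and its theory is undecidable. The second has inertia $1$, and its theory is decidable although its runs are unbounded.

Finally, we consider families with one parameter. A *pattern* is an expression $y_0^{\alpha_0}\cdots y_{r-1}^{\alpha_{r-1}}$ in which the three letters $0,1,2$ all occur, cyclically adjacent letters differ, and each exponent is a positive integer or the symbol $t$. Its pivots are defined cyclically. For $t\geq1$, let $w_t$ be the characteristic word directed by the infinite repetition of the pattern.

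**Theorem 1.7.** *Fix a pattern.*

1. *If some pivot has a constant exponent, then for every sentence $\varphi$ the set $\{t:\mathcal N_{w_t}\models\varphi\}$ is effectively ultimately periodic.*
2. *Otherwise, it is undecidable whether this set is empty.*

Thus the conclusion of [18] holds for $0^t1^t2$ and fails for $0^t1^t2^t$, even though each word in the latter family has a decidable theory.

Section 3 contains the decidability results, and Section 4 the undecidability results.

## 2 Preliminaries

We identify $\Sigma$ with an initial segment of $\mathbb N$. The word $w(i)\cdots w(j-1)$ is written $w[i,j)$. The unit vector of a letter $b$ is $e_b$, and $\mathbf 1$ is the all-ones vector. The alphabet is arbitrary unless it is said to be ternary.

### 2.1 Arnoux–Rauzy words

Fix $\Delta$. From now on $w$ denotes its characteristic word, and $w^{(k)}$ the characteristic word of $x_k^{a_k}x_{k+1}^{a_{k+1}}\cdots$. The word $w^{(k)}$ begins with $x_k$ and contains every letter. The identity $w=\sigma_k(w^{(k)})$ cuts $w$ into factors $\sigma_k(b)$, which we call *$k$-blocks*. Put
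$$\ell_k(b)=|\sigma_k(b)|,\qquad q_k=\ell_k(x_k),\qquad P_k=\sum_{j<k}a_jq_j .$$

Let $M_k$ be the incidence matrix of $\tau_{x_k}^{a_k}$. On a column vector $v$, it adds $a_k\sum_{b\ne x_k}v(b)$ to the coordinate $x_k$. On a row vector $f$, it adds $a_kf(x_k)$ to every coordinate other than $x_k$. Viewing $\ell_k$ as a row vector, we have $\ell_0=\mathbf 1$ and $\ell_{k+1}=\ell_kM_k$.

The next properties are standard [14, 16, 17].

**Fact 2.1.**

- (a) *The word $w$ is uniformly recurrent. Its left special factors, those preceded in $w$ by at least two different letters, are exactly its prefixes.*
- (b) *The palindromic prefixes of $w$ are those of length $P_k+jq_k$ with $k\in\mathbb N$ and $0\le j<a_k$. Such a prefix is followed by the letter $x_k$.*
- (c) *The prefix $w[0,P_k)$ occurs exactly at the positions where $k$-blocks start.*

**Lemma 2.2.** *The sequence $(q_k)$ is strictly increasing. For $k\ge1$ and $b\in\Sigma$,*
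$$q_{k-1}\le\ell_k(b)\le P_k+1<q_k+q_{k-1}.$$
*In particular, $\ell_k(b)\le P_k+1<2q_k$ for all $k\ge0$.*

*Proof.* We have $\ell_{k+1}(x_k)=q_k$, and $\ell_{k+1}(b)=\ell_k(b)+a_kq_k>q_k$ for $b\ne x_k$. This gives monotonicity, the first inequality and, by induction, the second.

For the third, note that $P_1+2=q_1+q_0$. For $k\ge1$ we have $q_{k+1}\ge q_{k-1}+a_kq_k$. By induction, $q_{k+1}+q_k\ge P_k+2+a_kq_k=P_{k+1}+2$. ∎

### 2.2 Symbolic automata

A *symbolic Büchi automaton* is a nondeterministic Büchi automaton whose transitions are labelled by Presburger formulas in $r$ variables. It reads words in $(\mathbb N^r)^\omega$, and may take a transition when the current letter satisfies the label. We call the $r$ coordinates *tracks*. Such automata go back at least to [7]; see also [13, 18].

**Fact 2.3.** *The languages of symbolic Büchi automata are effectively closed under Boolean operations and under projection of tracks. Their emptiness is decidable.*

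Indeed, finitely many labels generate a finite Boolean algebra of Presburger sets. Its nonempty atoms form a computable finite alphabet, over which Büchi's theorems apply [23]. A track is projected by quantifying its variable existentially in every label.

### 2.3 Number encodings

We use the Dumont–Thomas numeration [12] associated with $\Delta$. A *path* is a sequence $\pi=(b_k,d_k)_{k\in\mathbb N}$ in $\Sigma\times\mathbb N$ such that $b_k$ is the letter at position $d_k$, counting from $0$, of the word
$$\tau_{x_k}^{a_k}(b_{k+1})=\begin{cases}x_k&\text{if }b_{k+1}=x_k,\\ x_k^{a_k}\,b_{k+1}&\text{otherwise.}\end{cases}$$
Thus $d_k\le a_k$. If $d_k<a_k$ then $b_k=x_k$, and if $d_k=a_k$ then $b_k=b_{k+1}\neq x_k$. Since every letter recurs in $\Delta$, we have $d_k<a_k$ infinitely often. The digits therefore determine the letters:
$$b_k=x_j\quad\text{for the least }j\ge k\text{ with }d_j<a_j.\tag{1}$$
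A path is *finite* if almost all of its digits $d_k$ are zero.

For $N\in\mathbb N$, let $\sigma_k(b_k(N))$ be the $k$-block containing position $N$, and let $\lfloor N\rfloor_k$ be the position where this block starts. Let $d_k(N)$ be the number of $k$-blocks that precede it inside its $(k+1)$-block.

**Lemma 2.4.** *The map $N\mapsto(b_k(N),d_k(N))_k$ is a bijection from $\mathbb N$ onto the finite paths. Moreover:*

- (a) *$w(N)=b_0(N)$, $\ \lfloor N\rfloor_k=\sum_{j\ge k}d_j(N)q_j$, and $0\le N-\lfloor N\rfloor_k<2q_k$.*
- (b) *$N<q_k$ if and only if $d_j(N)=0$ for all $j\ge k$.*
- (c) *Let $(d_k)$ be finitely supported, with $0\le d_k\le a_k$, and suppose that $d_k>0$ implies $d_{k+1}<a_{k+1}$. Then $(d_k)$ is the digit sequence of $\sum_k d_kq_k$.*

*Proof.* The $k$-blocks inside a $(k+1)$-block $\sigma_{k+1}(b)$ spell the word $\tau_{x_k}^{a_k}(b)$. So we obtain a path, and $\lfloor N\rfloor_k=\lfloor N\rfloor_{k+1}+d_k(N)q_k$.

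The first $k$-block has length $q_k$. Together with Lemma 2.2, this gives finiteness of the path, (a) and (b). Conversely, a finite path selects one position, by descending from the first $n$-block for $n$ large.

For (c), define the letters $b_k$ by (1). If $d_k>0$, then $b_{k+1}=x_{k+1}\ne x_k$, so position $d_k$ exists in $\tau_{x_k}^{a_k}(b_{k+1})$. Hence $(b_k,d_k)_k$ is a path. ∎

Arbitrary paths describe the other Arnoux–Rauzy words. Say that $N$ *follows $\pi$ up to $k$* if $b_j(N)=b_j$ for $j\le k$ and $d_j(N)=d_j$ for $j<k$. Such an $N$ exists, because $b_k$ occurs in $w^{(k)}$.

By Fact 2.1(c) and $q_k\le P_k+1$, the word $w[N,N+q_k)$ is then the factor of length $q_k$ at position $\sum_{j<k}d_jq_j$ of $\sigma_k(b_k)\,w[0,P_k)$. It depends only on $\pi$ and $k$. As $k$ grows, these words extend one another, and we write $w_\pi$ for their limit. The path of $0$ gives $w$ itself.

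**Lemma 2.5.** *The map $\pi\mapsto w_\pi$ is a bijection from the paths onto the Arnoux–Rauzy words with directive sequence $\Delta$. For each $\pi$ and $k$, every occurrence $N$ in $w$ of a sufficiently long prefix of $w_\pi$ satisfies $d_k(N)=d_k$.*

*Proof.* Every factor of $w_\pi$ occurs in $w$. By uniform recurrence, the two words have the same factors.

Conversely, let $w'$ have the same factors as $w$, and let $N_i$ be an occurrence of $w'[0,i)$ in $w$. Each pair $(b_k,d_k)$ has finitely many possible values. So the paths of the $N_i$ converge pointwise, along a subsequence, to a path $\pi$. Then $w'=w_\pi$.

For the second claim, consider a position of $w^{(k)}=\tau_{x_k}^{a_k}(w^{(k+1)})$ and the $a_k+1$ letters starting there. If they all equal $x_k$, the position is the entire image of a letter $x_k$. Otherwise the first letter $b\ne x_k$ lies $j\le a_k$ places further on, and the position has offset $a_k-j$ in an image $x_k^{a_k}b$.

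This rule can be repeated on the following images. By induction on $k$, there is thus an $n$ such that $d_k(N)$ depends only on $w[N,N+n)$. Some occurrence of $w_\pi[0,n)$ follows $\pi$ up to $k+1$, which proves the claim. Injectivity follows from the claim and (1). ∎

## 3 A parametric adder for Arnoux–Rauzy words

We construct a symbolic automaton for addition (Section 3.1) and show that it is complete when the inertia is bounded (Section 3.2). Sections 3.3 and 3.4 translate between formulas and digit sequences, and Section 3.5 draws the algorithmic consequences.

### 3.1 The carry automaton

For $N,N',N''\in\mathbb N$, put $\delta_k=d_k(N)+d_k(N')-d_k(N'')$, so that $|\delta_k|\le2a_k$. The *carries* of this triple form the unique eventually zero sequence of vectors $v_k\in\mathbb Z^\Sigma$ with
$$v_k=M_kv_{k+1}+\delta_ke_{x_k}.\tag{2}$$
Since $\ell_kM_k=\ell_{k+1}$, Lemma 2.4(a) gives
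$$\ell_kv_k=\sum_{j\geq k}\delta_jq_j=\lfloor N\rfloor_k+\lfloor N'\rfloor_k-\lfloor N''\rfloor_k.\tag{3}$$
In particular, $N+N'=N''$ if and only if the coordinates of $v_0$ sum to zero.

The term $M_kv_{k+1}$ multiplies the base $a_k$ by a carry. Once the carry is stored in the state, this product is linear in $a_k$. This is the observation behind the parametric adder of [18].

For $K\in\mathbb N$, define $\mathcal A_K$ as follows. It reads the letters $(x,a,d,d',d'')=(x_k,a_k,d_k(N),d_k(N'),d_k(N''))$ for $k=0,1,\dots$. Its states are the vectors $v\in\mathbb Z^\Sigma$ with $\|v\|_\infty\le K$, and the initial states are those with coordinate sum zero. The transition from $v$ to $v'$ is labelled by
$$\bigvee_{y\in\Sigma}\Big(x=y\ \land\ \bigwedge_{b\ne y}v(b)=v'(b)\ \land\ v(y)=v'(y)+a\sum_{b\ne y}v'(b)+d+d'-d''\Big).$$
A run is accepting if it eventually stays in the state $0$. This becomes a Büchi condition after adding a final copy of that state. The accepting runs are sequences of carries, so we obtain:

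**Lemma 3.1.** *The automaton $\mathcal A_K$ accepts the encoding of $(N,N',N'')$ if and only if $N+N'=N''$ and all carries satisfy $\|v_k\|_\infty\le K$.*

### 3.2 Bounding the carries

In this subsection $\Delta$ is ternary and has inertia less than $h$. So among any $h$ consecutive pivots, one has length less than $h$.

For a row vector $f$, let $\operatorname{osc}(f)=\max f-\min f$. The monotonicity of this seminorm under Arnoux–Rauzy matrices is known [3, 11], and a contraction estimate for bounded runs underlies [5]. We need a version that tolerates arbitrarily long runs.

**Lemma 3.2.** *Let $k<n$, and let $f_k,\dots,f_n$ be real row vectors with $f_{j+1}=f_jM_j$. Suppose that each $f_j$ is orthogonal to some vector with positive entries. Then*
$$\sum_{j=k}^{n-1}a_j\,|f_j(x_j)|\ \le\ 18h(h+2)\operatorname{osc}(f_k).$$

*Proof.* Put $g_j=f_j(x_j)$, and define
$$o_k=0,\qquad o_{j+1}=o_j-a_jg_j,\qquad p_j(b)=o_j+f_j(b).$$
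Then $p_{j+1}(b)=p_j(b)$ for $b\ne x_j$. Moreover,
$$p_j(x_j),\quad o_j,\quad p_{j+1}(x_j),\quad o_{j+1}\tag{4}$$
are the terms of index $0$, $1$, $a_j$, $a_j+1$ of an arithmetic progression with difference $-g_j$.

Let $I_j$ be the convex hull of the three points $p_j(b)$. Its length is $|I_j|=\operatorname{osc}(f_j)$. By the orthogonality hypothesis, $o_j$ is an average of these three points with positive weights. In particular $o_j\in I_j$ and $|g_j|\le|I_j|$.

*Step 1: the intervals are nested.* We claim that
$$I_{j+1}\ \subseteq\ \operatorname{conv}\big(\{o_j\}\cup\{p_j(b):b\ne x_j\}\big)\ \subseteq\ I_j.\tag{5}$$
By symmetry, assume that the progression (4) is nondecreasing, so that $o_j\le p_{j+1}(x_j)\le o_{j+1}$. Since $o_{j+1}$ is a positive average of the points $p_{j+1}(b)$, some $b\ne x_j$ satisfies $o_{j+1}\le p_{j+1}(b)=p_j(b)$. Hence $p_{j+1}(x_j)$ lies between $o_j$ and $p_j(b)$. The other two points do not move, and (5) follows.

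*Step 2: a pivot contracts.* Let $m$ be a pivot with $k<m\le n-2$. We claim that
$$|I_{m+2}|\le\Big(1-\frac1{2(a_m+1)}\Big)|I_{m-1}|.\tag{6}$$
Translate and reflect the line so that $I_{m-1}=[0,L]$ and the progression (4) for $j=m$ is nondecreasing. By Step 1, all points below lie in $[0,L]$.

Let $z=p_m(x_{m-1})=p_{m+1}(x_{m-1})$. The two letters different from $x_{m+1}$ are $x_{m-1}$ and $x_m$. Also $p_{m+1}(x_m)\in[o_m,o_{m+1}]$. So (5) for $j=m+1$ gives
$$I_{m+2}\subseteq\operatorname{conv}\{z,o_m,o_{m+1}\}.$$
The progressions (4) for $j=m-1$ and $j=m$ give
$$z=\frac{p_{m-1}(x_{m-1})+a_{m-1}o_m}{a_{m-1}+1},\qquad o_m=\frac{a_m\,p_m(x_m)+o_{m+1}}{a_m+1}.$$
Therefore $z\ge o_m/2$, $\ z-o_m\le L/2$, and $o_m\ge o_{m+1}/(a_m+1)$. Both $o_{m+1}-z$ and $o_{m+1}-o_m$ are then at most
$$o_{m+1}-\frac{o_m}2\le\Big(1-\frac1{2(a_m+1)}\Big)L.$$
The length of the hull is the largest of these two numbers and $z-o_m$. This proves (6).

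*Step 3: the sum between two pivots.* Let $m_0=k$, and let $m_1<m_2<\cdots$ be the pivots strictly between $k$ and $n$. They cut $\{k,\dots,n-1\}$ into segments, each starting at some $m_s$. We claim that the segment starting at $m_s$ contributes at most $9|I_{m_s}|$ to the sum.

Its first term is $|o_{m_s+1}-o_{m_s}|\le|I_{m_s}|$. Every other index $j$ in the segment has $x_{j+1}=x_{j-1}$, and so
$$a_jg_j=g_{j+1}-g_{j-1}.\tag{7}$$
By (7), once $g_{j-1}g_j\ge0$, all later $g$'s of the segment have the same weak sign. Before that point, the signs alternate.

So the remaining indices split into at most two intervals. On one, $\sum a_j|g_j|=\big|\sum(-1)^ja_jg_j\big|$, and on the other, $\sum a_j|g_j|=\big|\sum a_jg_j\big|$. By (7), each of these sums telescopes to four terms $\pm g_i$ with $i\ge m_s$. Each such term has size at most $|I_{m_s}|$, which proves the claim.

*Step 4: summation.* Suppose that $m_{s+h+2}$ exists. One of the pivots $m_{s+1},\dots,m_{s+h}$ has length less than $h$. By (5) and (6),
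$$|I_{m_{s+h+2}}|\le\Big(1-\frac1{2h}\Big)|I_{m_s}|.$$
Hence $\sum_s|I_{m_s}|\le 2h(h+2)|I_k|$, and Step 3 completes the proof. ∎

**Lemma 3.3.** *If $N+N'=N''$, then all carries satisfy $\|v_k\|_\infty\le500\,h(h+2)$.*

*Proof.* Fix $k$, and choose $n>k$ with $v_n=0$. Let $u_n$ be a positive vector and put $u_j=M_ju_{j+1}$ for $k\le j<n$. Scale these vectors so that the coordinates of $u_k$ sum to $1$. The form of $M_k$ gives $u_k(x_k)\ge1/2$, and so $\ell_ku_k\ge q_k/2$.

Let $s$ be the coordinate sum of $v_k$, and let $S=18h(h+2)$. For a letter $b$, consider the row vector $f_k=e_b^{\top}-u_k(b)\mathbf 1$, and put $f_{j+1}=f_jM_j$. Then $\operatorname{osc}(f_k)=1$ and $f_ju_j=f_ku_k=0$ for all $j$. By (2) and Lemma 3.2,
$$|v_k(b)-s\,u_k(b)|=|f_kv_k|=\Big|\sum_{j=k}^{n-1}\delta_jf_j(x_j)\Big|\le2S.\tag{8}$$

By (3) and Lemma 2.4(a), we have $|\ell_kv_k|\le4q_k$. The three entries of $\ell_k$ are less than $2q_k$, so (8) gives
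$$|s|\,\frac{q_k}2\le|s|\,\ell_ku_k\le4q_k+12Sq_k.$$
Thus $|s|\le8+24S$. Using (8) again, $|v_k(b)|\le8+26S\le500\,h(h+2)$. ∎

### 3.3 From formulas to symbolic automata

We present $\Delta$ to an automaton on two tracks $(x_k,a_k)$. A path, or a number, occupies two further tracks $(b_k,d_k)$. A symbolic automaton can check the path condition, by guessing $b_{k+1}$ in its state. It can also check that a path is finite.

**Theorem 3.4.** *Given $h$ and a formula $\varphi(y_1,\dots,y_r)$, one can compute a symbolic Büchi automaton with the following property. For every ternary $\Delta$ of inertia less than $h$, every path $\pi$ and all $N_1,\dots,N_r\in\mathbb N$, it accepts $(\Delta,\pi,N_1,\dots,N_r)$ if and only if $\mathcal N_{w_\pi}\models\varphi(N_1,\dots,N_r)$.*

*Proof.* We proceed by induction on $\varphi$, written with relational atoms. Equality is checked digit by digit. Addition is recognized by $\mathcal A_K$ with $K=500\,h(h+2)$, by Lemmas 3.1 and 3.3.

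By the definition of $w_\pi$ and Lemma 2.4, we have $w_\pi(y)=b$ if and only if there are numbers $N,N''$ and an index $k$ such that:

- $N$ follows $\pi$ up to $k$, and $d_j(y)=0$ for all $j\ge k$;
- $N+y=N''$ and $b_0(N'')=b$.

An automaton can guess $k$ and check these conditions. We then project the tracks of $N$ and $N''$.

Boolean connectives are handled by Fact 2.3. For an existential quantifier, we require the tracks of the variable to form a finite path, and project them. ∎

### 3.4 Arithmetization of digit sequences

In the other direction, the numeration system can be recovered from the word. We represent an index $k$ by the number $q_k$. As in [18], formulas access a digit $d$ through the product $d\,q_k$.

**Lemma 3.5.** *In $\mathcal N_{w_\pi}$, the following are definable, by formulas depending only on $\Sigma$: the word $w$, the set $\{q_k:k\in\mathbb N\}$, and the maps*
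$$q_k\mapsto q_{k+1},\qquad q_k\mapsto x_k,\qquad q_k\mapsto a_kq_k,\qquad (N,q_k)\mapsto d_k(N)\,q_k,\qquad q_k\mapsto d_kq_k,$$
*where $d_k$ is the $k$-th digit of $\pi$.*

*Proof.* Equality of factors and being a palindrome are first-order conditions on positions and lengths. By Fact 2.1(a), we have $w(n)=b$ if and only if $w_\pi$ has a left special factor of length $n+1$ ending in $b$. So $w$ is definable.

By Fact 2.1(b), the $q_k$ are the gaps between consecutive lengths of palindromic prefixes of $w$. They increase strictly, so their successor map is definable. The number $P_k$ is the least such length followed by a gap $q_k$. This defines $x_k=w(P_k)$ and $a_kq_k=P_{k+1}-P_k$.

By Fact 2.1(c), $\lfloor N\rfloor_k$ is the last occurrence of $w[0,P_k)$ at or before $N$. This defines $d_k(N)q_k=\lfloor N\rfloor_k-\lfloor N\rfloor_{k+1}$.

Finally, by Lemma 2.5, $d_kq_k$ is the common value of $d_k(N)q_k$ over all occurrences $N$ in $w$ of a sufficiently long prefix of $w_\pi$. ∎

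We write $\operatorname{supp}(N)=\{k:d_k(N)\ne0\}$, and call a set of indices *sparse* if it contains no two consecutive integers. By Lemma 2.4(c), every finite sparse set is a support.

### 3.5 Decision problems

**Proposition 3.6.** *The theory of the ternary Arnoux–Rauzy words of inertia less than $h$ is decidable, uniformly in $h$.*

*Proof.* A symbolic automaton can check that its input consists of a ternary directive sequence of inertia less than $h$ and a path. For the inertia, it remembers the last two letters and counts consecutive pivots with $a_k\ge h$. Intersect this automaton with the one that Theorem 3.4 gives for $\lnot\varphi$. By Lemma 2.5, the sentence $\varphi$ belongs to the theory if and only if the intersection is empty. ∎

**Proposition 3.7.** *The MSO theory of the skeleton of $w_\pi$ is Turing reducible to the theory of $w_\pi$. If $w_\pi$ is ternary and has finite inertia, the converse reduction also holds.*

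*Proof.* For the converse reduction, apply Theorem 3.4 to a sentence. Acceptance of $(\Delta,\pi)$ by the resulting automaton is an MSO property of the skeleton, because (1) defines the letters $b_k$ there.

For the first reduction, recall that an MSO sentence about $\omega$-words is effectively equivalent to one that quantifies only over finite sets [23]. A finite set of indices is a union of two sparse sets. So we can quantify over finite sets by quantifying over pairs of numbers and taking the union of their supports.

It remains to define the predicates $\lambda(x_k,a_k,d_k)$, for which we rescale labels as in [18]. By quantifier elimination, $\lambda$ is a Boolean combination of conditions $x_k=b$, linear inequalities in $a_k$ and $d_k$, and congruences on $a_k$ or on $d_k$.

An inequality is multiplied by $q_k$, after which Lemma 3.5 applies. For $0\le r<m$, the congruence $d_k\equiv r\pmod m$ becomes
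$$\exists N\ \big(d_kq_k=m\cdot d_k(N)q_k+r\,q_k\big).$$
This is correct because $d_k(N)$ takes every value from $0$ to $a_k$. Congruences on $a_k$ are treated in the same way. ∎

**Proposition 3.8.** *If some pivot of a pattern has a constant exponent, then $\{t:\mathcal N_{w_t}\models\varphi\}$ is effectively ultimately periodic for every sentence $\varphi$.*

*Proof.* Let the pattern have $r$ runs, and let the constant be $c$. Every $w_t$ has inertia less than $h=\max(r,c+1)$. Take the automaton of Theorem 3.4 for $h$ and $\varphi$, and substitute the path of $0$, namely $b_k=x_k$ and $d_k=0$, in its labels.

Whether it accepts the directive sequence of $w_t$ depends only on which labels hold at the $r$ letters $(y_i,\alpha_i)$. By quantifier elimination, we can compute $B$ and $m$ such that, for $t\ge B$, this information depends only on $t\bmod m$. For each $t<B+m$, it remains to test whether a periodic word is accepted, which is decidable. ∎

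## 4 The effects of long pivots

The undecidability proof of [18] stores successive values of a counter in successive digits, and compares them by multiplying by the base. That multiplication is not available here. We replace it by an identity showing that an overflow at one pivot changes the coefficient of every earlier pivot by $\pm2$. This is the effect of long runs behind the imbalances of [10], in an exact form.

The alphabet is again arbitrary. For $J\ge1$, a *$J$-window* is a list $m_0<m_1<\dots<m_{2J}$ of consecutive pivots, each of length at least $8J$, such that the runs $m_0-1,\dots,m_{2J}+1$ use only three letters.

### 4.1 Overflows and cardinalities

For $k\ge1$, define the *overflow*
$$c(k)=(a_k+1)q_k+q_{k-1}-q_{k+1}.$$

**Lemma 4.1.** *In a $J$-window, $c(m_{i+1})=2q_{m_i}-c(m_i)$ for $0\le i<2J$. Moreover, $0<c(m_1)\le2q_{m_0}$.*

*Proof.* For $m_0\le k\le m_{2J}$, let $z_k$ be the letter of the window different from $x_k$ and $x_{k-1}$. Put
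$$\gamma_k=\ell_k(x_k)+\ell_k(x_{k-1})-\ell_k(z_k)=q_k+q_{k-1}-\ell_k(z_k).$$
If $k$ is a pivot, then $z_k=x_{k+1}$. Hence $q_{k+1}=\ell_k(z_k)+a_kq_k$, and $\gamma_k=c(k)$.

Now let $k<m_{2J}$. Passing from $\ell_k$ to $\ell_{k+1}$ adds $a_kq_k$ at both $x_{k+1}$ and $z_{k+1}$, and these contributions cancel in $\gamma_{k+1}$. So
$$\gamma_{k+1}=q_k+\ell_k(x_{k+1})-\ell_k(z_{k+1}).$$
If $k$ is not a pivot, then $x_{k+1}=x_{k-1}$ and $z_{k+1}=z_k$, and $\gamma_{k+1}=\gamma_k$. If $k$ is a pivot, then $x_{k+1}=z_k$ and $z_{k+1}=x_{k-1}$, and $\gamma_{k+1}=2q_k-\gamma_k$. This proves the recurrence.

Finally, $c(m_1)=q_{m_0}+\ell_{m_0}(z_{m_0})-q_{m_0-1}$. By Lemma 2.2, this lies between $q_{m_0}$ and $2q_{m_0}$. ∎

**Example 4.2.** For $\Delta=(0^91^92^9)^\omega$, the numbers $q_0,\dots,q_5$ are $1,10,100,991,9829,97480$. We find
$$c(2)=19=2q_1-q_0,\qquad c(4)=1801=2q_3-2q_2+2q_1-q_0 .$$
In $c(2)+c(4)=2q_3-2q_2+4q_1-2q_0$, the coefficient of $q_0$ counts the overflows. ◁

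For a finite set $X$ of positive indices, let $E(X)=\sum_{k\in X}c(k)$. Given a set $W'$ of indices, call a number $T$ *$W'$-small* if $\operatorname{supp}(T)\subseteq W'$ and $4d_k(T)\le a_k$ for all $k$. Define
$$\operatorname{Eq}_{W'}(X,Y)\ :\Longleftrightarrow\ E(X)-E(Y)=T-T'\ \text{ for some $W'$-small numbers }T,T'.$$

**Lemma 4.3.** *In a $J$-window, let $W=\{m_2,m_4,\dots,m_{2J}\}$ and $W'=\{m_1,m_2,\dots,m_{2J-1}\}$. For all $X,Y\subseteq W$, we have $\operatorname{Eq}_{W'}(X,Y)$ if and only if $|X|=|Y|$.*

*Proof.* By Lemma 4.1, for $1\le s\le J$,
$$c(m_{2s})=2\sum_{j=1}^{2s-1}(-1)^{j-1}q_{m_j}-c(m_1).$$
Summing over $X$ gives
$$E(X)=2\sum_{j=1}^{2J-1}(-1)^{j-1}\,\big|\{k\in X:k>m_j\}\big|\;q_{m_j}\ -\ |X|\,c(m_1).$$
Since $|W|=J$, there are integers $\varepsilon_j$ with $|\varepsilon_j|\le2J\le a_{m_j}/4$ such that
$$E(X)-E(Y)=\sum_{j=1}^{2J-1}\varepsilon_jq_{m_j}-(|X|-|Y|)\,c(m_1).\tag{9}$$

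Suppose that $|X|=|Y|$. Put $T=\sum_j\max(\varepsilon_j,0)\,q_{m_j}$ and $T'=\sum_j\max(-\varepsilon_j,0)\,q_{m_j}$. By Lemma 2.4(c), the displayed coefficients are the digits of $T$ and $T'$. Both numbers are therefore $W'$-small, and $\operatorname{Eq}_{W'}(X,Y)$ holds.

Conversely, suppose that $\operatorname{Eq}_{W'}(X,Y)$ holds. By (9), there are integers $\varepsilon'_j$ with $|\varepsilon'_j|\le a_{m_j}/2$ and
$$(|X|-|Y|)\,c(m_1)=\sum_{j=1}^{2J-1}\varepsilon'_jq_{m_j}.$$
The left side has absolute value at most $2Jq_{m_0}\le a_{m_0}q_{m_0}/2$. If some $\varepsilon'_j$ is nonzero, take the largest such $j$. Then, by Lemma 2.2,
$$q_{m_j}\le\frac12\sum_{i=0}^{j-1}a_{m_i}q_{m_i}\le\frac12P_{m_j}<q_{m_j},$$
a contradiction. So the right side is zero. Since $c(m_1)>0$, we conclude that $|X|=|Y|$. ∎

### 4.2 Encoding runs of counter machines

We use Minsky machines with two counters [20]. A transition increments a counter, decrements a nonzero counter, or tests a counter for zero. It is undecidable whether such a machine reaches its halting state from its initial state, with both counters initially zero. We assume that these two states differ. Expressing halting by comparisons of cardinalities is a standard technique; see [19].

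**Theorem 4.4.** *From a Minsky machine $\mathcal M$ and an alphabet $\Sigma$, one can compute a sentence $\psi_{\mathcal M}$ such that:*

1. *if $\psi_{\mathcal M}$ holds in some Arnoux–Rauzy word over $\Sigma$, then $\mathcal M$ halts;*
2. *if $\mathcal M$ halts in $J$ steps, then $\psi_{\mathcal M}$ holds in every Arnoux–Rauzy word over $\Sigma$ whose directive sequence has a $J$-window.*

*Proof.* We use the formulas of Lemma 3.5. The sentence begins by quantifying existentially over two numbers $G$ and $G'$. Write $W=\operatorname{supp}(G)$ and $W'=\operatorname{supp}(G')$. We require that $W$ is sparse and that $0\notin W$.

Every subset of $W$ is then a support, so quantification over subsets of $W$ is first-order. For $X\subseteq W$, consider the four sums
$$\sum_{k\in X}a_kq_k,\qquad\sum_{k\in X}q_k,\qquad\sum_{k\in X}q_{k-1},\qquad\sum_{k\in X}q_{k+1}.$$
By Lemma 2.4(c), each is the unique number with the indicated digits, so each is definable from $X$. Since $E(X)$ is the sum of the first three minus the fourth, the relation $\operatorname{Eq}=\operatorname{Eq}_{W'}$ is definable on subsets of $W$.

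Next we require, for all $X,Y\subseteq W$:

- if $X$ or $Y$ is empty, then $\operatorname{Eq}(X,Y)$ holds exactly when both are empty;
- otherwise, $\operatorname{Eq}(X,Y)$ is equivalent to $\operatorname{Eq}(X\setminus\{\max X\},\,Y\setminus\{\max Y\})$.

The set $W$ is finite. By induction on $|X|$, these requirements hold if and only if $\operatorname{Eq}(X,Y)$ means $|X|=|Y|$ on all subsets of $W$.

Finally, we require a labelling of a nonempty initial segment of $W$ by transitions of $\mathcal M$, given by one subset of $W$ for each transition. The first transition must leave the initial state, successive transitions must agree on their common state, and the last must enter the halting state.

For a labelled position $k$ and a counter $i$, let $X_{i,k}$ and $Y_{i,k}$ be the sets of earlier positions that increment and decrement counter $i$, respectively. We require $\operatorname{Eq}(X_{i,k},Y_{i,k})$ if position $k$ tests counter $i$ for zero. We require $\lnot\operatorname{Eq}(X_{i,k},Y_{i,k})$ if position $k$ decrements counter $i$. This completes $\psi_{\mathcal M}$.

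Suppose that $\psi_{\mathcal M}$ holds. Then $\operatorname{Eq}$ is equality of cardinalities. By induction along the labelling, the values $|X_{i,k}|-|Y_{i,k}|$ are nonnegative and every transition is enabled. So the labelling is a halting run, which proves (1).

For (2), take $W$ and $W'$ as in Lemma 4.3. The set $W$ is sparse, has $J$ elements, and does not contain $0$. By Lemma 2.4(c), $W$ and $W'$ are the supports of $G=\sum_{k\in W}q_k$ and $G'=\sum_{k\in W'}q_k$; for $G'$ we use that $a_k>1$ on $W'$. Lemma 4.3 gives the requirements on $\operatorname{Eq}$, and we label $W$ by the halting run. ∎

**Corollary 4.5.** *Let $\mathcal C$ be a class of Arnoux–Rauzy words over $\Sigma$. Suppose that, for every $J$, some member of $\mathcal C$ has a $J$-window. Then the theory of $\mathcal C$ is not recursively enumerable.*

*Proof.* By Theorem 4.4, the theory contains $\lnot\psi_{\mathcal M}$ if and only if $\mathcal M$ does not halt. ∎

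We can now prove the theorems of Section 1.3.

*Proof of Theorem 1.3.* For $t\ge8J$, a directive sequence beginning with $(0^t1^t2^t)^t$ has the $J$-window $1<2<\dots<2J+1$. Such sequences exist over every alphabet with at least three letters. Apply Corollary 4.5. ∎

*Proof of Theorem 1.5.* Part (1) is Proposition 3.6. A ternary sequence of inertia at least $8J$ has a $J$-window, because $8J\ge2J+1$. So part (2) follows from Corollary 4.5. ∎

*Proof of Theorem 1.6.* If the inertia is infinite, Theorem 1.5(2), applied to a class with one member, shows that the theory is undecidable. If the inertia is finite, Proposition 3.7 shows that the theory is Turing equivalent to the MSO theory of the skeleton. ∎

*Proof of Theorem 1.7.* Part (1) is Proposition 3.8. In part (2), every pivot has length $t$, so $w_t$ has inertia $t$. By Theorem 4.4, some $w_t$ satisfies $\psi_{\mathcal M}$ if and only if $\mathcal M$ halts. ∎

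## 5 Conclusion

The decidability theorem for Sturmian words does not extend to Arnoux–Rauzy words on any larger alphabet. On three letters, the obstruction is exactly the presence of arbitrarily long sequences of arbitrarily long pivots. Without such sequences, symbolic automata reduce the theory of a word to the monadic theory of its skeleton, even when the runs are unbounded.

Our classification is limited to three letters. For larger alphabets, the carry automaton and the undecidability criterion of Corollary 4.5 remain valid, but we have not determined which individual words have decidable theories. We also leave open how many quantifier alternations undecidability requires.
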